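\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mfs}{\mathcal{M}_{\sf fs}}
\newcommand{\Pda}{\mathcal{P}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\Par}{\mathit{Parikh}}
\newcommand{\lstart}{\mathsf{start}}
\newcommand{\lnew}{\mathsf{new}}
\newcommand{\lctx}{\mathsf{ctx}}
\newcommand{\vtr}{\vartriangleright}
\newcommand{\vtl}{\vartriangleleft}

\title{Context-bounded analysis with dynamic creation of threads\\ by counting up to a threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Atig, Bouajjani, and Qadeer proved that state reachability is decidable for recursive programs that create threads dynamically, provided that each thread is switched a bounded number of times. Their main theorem is an exponential reduction from pushdown threads to finite-state threads, and it rests on automata for the downward closures of context-free languages. We give a short proof that needs no such automata. A finite-state thread simply counts what it has done so far, up to a threshold, and one pumping argument shows that this loses no precision. The 2-EXPSPACE upper bound follows. For stratified computations, a direct shortening argument improves the NEXPTIME upper bound to NP for every fixed bound on the switches.
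\end{abstract}

\section*{Introduction}

Reachability is undecidable for programs in which two recursive threads share a finite memory \cite{Ram00}. Context-bounded analysis \cite{QR05} recovers decidability by limiting the number of switches between threads. When threads are created dynamically, a global limit of this kind lets only boundedly many of them run. Atig, Bouajjani, and Qadeer \cite{ABQ11} therefore attach a switch number to each thread and bound these numbers by $k$. They study the resulting $k$-bounded computations, and also the $k$-stratified ones, in which threads are scheduled by increasing switch number.

Their main theorem \cite[Theorem 5.1 and Corollary 5.2]{ABQ11} says that, for both notions, reachability for pushdown threads is exponentially reducible to reachability for finite-state threads. Hence the $k$-bounded problem is in 2-EXPSPACE and the $k$-stratified problem is in NEXPTIME. Their proof builds finite automata for the subword closures of the thread languages, restricts them so that no switch is lost, and has the finite-state threads simulate them. The stratified bound uses, in addition, Presburger formulas for Parikh images and the complexity of existential Presburger arithmetic.

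We prove the same theorem without these tools. The other threads see only the \emph{profile} of a thread: its initial symbol, the global states at which its contexts begin and end, and the number of threads of each kind that it creates in each context. A larger profile can always replace a smaller one, since surplus threads need not run. Moreover, a number in a profile that reaches an exponential threshold $N$ can be pumped without decreasing the others. So we discard the stack and let a thread \emph{act freely while recording its own profile, counted up to $N$}. At each interruption we check that a real thread could have the same record. The resulting system has the original global states and three kinds of rules.

The only outside fact used in this reduction is the textbook translation of pushdown automata into grammars. The 2-EXPSPACE bound then follows from Rackoff's theorem, as in earlier proofs. For stratified computations we show that a shortest one has at most $(k+1)|Q|^{k+1}$ contexts, where $Q$ is the set of global states. For fixed $k$ this puts the problem in NP even for pushdown threads. To our knowledge, this improvement on NEXPTIME is new.

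\paragraph{Related work}
Three ideas are taken from \cite{ABQ11}: viewing one thread as a pushdown automaton that guesses its switches, ignoring threads that never run, and counting finite-state threads in a vector addition system. The closure automata that we avoid are constructed in \cite{Cou91}; see \cite{BLS15} for their size.

Later upper bounds, such as that for thread pools \cite{BMTZ22}, follow the outline of \cite{ABQ11}. The survey \cite{BGM23} extends decidability to general classes of thread languages with decidable emptiness. The closest recent work is \cite{ABS25}, which obtains 2-EXPSPACE for multiple context-free threads by computing automata for a partially permuting downward closure. For the variant of the model in which new threads start with switch number $0$, the bounded problem is 2-EXPSPACE-hard \cite{BMTZ20}.

Describing a thread by the global states at its switches is standard \cite{LR08,LMP10}. Parikh images of created tasks are used for asynchronous programs in \cite{SV06,GM12}, and context by context in \cite{BMTZ21}. Saturating counters appear in \cite{JM07}, where they count the pending tasks of the whole program and the threshold is raised until the analysis converges. Ours are private to a thread, and their threshold is known in advance. The pumping step is the argument behind Ogden's lemma \cite{Ogd68}.

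\section{Preliminary definitions and notations}

\subsection{Vectors and words}
We write $[i,j]$ for $\{i,\dots,j\}$. Let $\Sigma$ be a finite alphabet. Vectors in $\Nat^\Sigma$ are added and compared pointwise, and a letter also denotes its unit vector. The vector $\Par(w)$ counts the occurrences of each letter in the word $w$. Given a threshold $N\ge1$, we define $\cp(x)$ by $\cp(x)(a)=\min(x(a),N)$. Then
\begin{equation}\label{eq:cap}
\cp(x+y)=\cp(\cp(x)+\cp(y)).
\end{equation}

\subsection{Pushdown automata and grammars}
A context-free grammar is \emph{binary} if its right-hand sides have length at most $2$. We use two textbook facts \cite[Chapters 6 and 7]{HMU01}. A pushdown automaton (PDA) can be converted in polynomial time into a binary grammar for the same language. It is decidable in polynomial time whether a PDA and a finite automaton accept a common word.

\begin{lem}[Threshold]\label{lem:threshold}
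Let $G$ be a binary grammar over $\Sigma$ with $n$ nonterminals, let $H=\Par(L(G))$, and let $N=2^{n+1}$.
\begin{enumerate}
\item[(a)] If $x\in\Nat^\Sigma$ and $\cp(x)\in\cp(H)$, then $x\le y$ for some $y\in H$.
\item[(b)] The set $\cp(H)$ is computable in time polynomial in $|G|$ and $(N+1)^{|\Sigma|}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We claim that if $y\in H$ and $y(a)\ge N$, then $H$ contains a vector $y'\ge y+a$. Take a derivation tree for a word with Parikh image $y$. Call the number of $a$-leaves in the subtree of a node its weight. Descend from the root, always to a child of largest weight. The weight goes from at least $2^{n+1}$ to $1$ and is at worst halved in each step, so it drops at least $n+1$ times. Thus the path has $n+1$ inner nodes of distinct weights, and two of them carry the same nonterminal $X$. Between these lies a derivation $X\Rightarrow^* uXv$ with $uv\in\Sigma^*$ containing $a$. Repeating it gives $y'=y+\Par(uv)$.

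Now let $\cp(x)=\cp(y)$ with $y\in H$. Every letter $a$ with $y(a)<x(a)$ satisfies $y(a)\ge N$. Apply the claim $x(a)-y(a)$ times for each such letter. No coordinate ever decreases, so the claim remains applicable, and the final vector is at least $x$.

(b) Set $T_a=\{a\}$ for each terminal $a$, and initially $T_X=\emptyset$ for each nonterminal $X$. For each production $X\to Y_1\cdots Y_r$ (so $r\le2$) and all $y_i\in T_{Y_i}$, insert $\cp(y_1+\dots+y_r)$ into $T_X$. Repeat until nothing changes. At most $n(N+1)^{|\Sigma|}$ vectors are inserted. By \eqref{eq:cap}, $T_X$ ends up as the set of capped Parikh images of the words derivable from $X$.
\end{proof}

\section{Dynamic networks of concurrent pushdown systems}

We recall the model of \cite{ABQ11} and describe its runs thread by thread.

\subsection{Syntax and semantics}

\begin{defi}[DCPS and DCFS]
A \emph{dynamic network of concurrent pushdown systems} (DCPS) is a tuple $\M=(Q,\Gamma,\Delta,q_0,\gamma_0)$. Here $Q$ is a finite set of global states, $\Gamma$ is a finite stack alphabet, $q_0\in Q$, $\gamma_0\in\Gamma$, and $\Delta$ is a set of rules of the forms
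\[
p\mapsto q\vtl\gamma,\qquad
\langle p,\gamma\rangle\to\langle q,u\rangle\vtr\alpha,\qquad
\langle p,\gamma\rangle\mapsto\langle q,u\rangle,
\]
with $p,q\in Q$, $\gamma\in\Gamma$, $\alpha\in\Gamma\cup\{\epsilon\}$, $u\in\Gamma^*$, and $|u|\le2$. If $|u|\le1$ in all rules, the threads are finite-state and $\M$ is called a DCFS. We put $|\M|=|Q|+|\Gamma|$.
\end{defi}

The local configuration of a thread is a pair $(w,i)$, where $w\in\Gamma^*$ is its stack and $i\in\Nat$ is its \emph{switch number}. A configuration consists of a global state, at most one active thread, and a multiset of pending threads. Initially the state is $q_0$, no thread is active, and one thread $(\gamma_0,0)$ is pending. Each rule changes the global state from $p$ to $q$ and acts on the threads as follows.
\begin{itemize}
\item \emph{Resumption} $p\mapsto q\vtl\gamma$: when no thread is active, a pending thread $(\gamma w,i)$ becomes active.
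\item \emph{Creation} $\langle p,\gamma\rangle\to\langle q,u\rangle\vtr\alpha$: the active thread $(\gamma w,i)$ becomes $(uw,i)$. If $\alpha\ne\epsilon$, the step \emph{creates} $\alpha$, that is, it adds a pending thread $(\alpha,i+1)$.
\item \emph{Interruption} $\langle p,\gamma\rangle\mapsto\langle q,u\rangle$: the active thread $(\gamma w,i)$ becomes the pending thread $(uw,i+1)$.
\end{itemize}

\subsection{Reachability problems}
A \emph{run} leads from the initial configuration to a configuration with no active thread. It is a sequence of \emph{contexts}, each made of a resumption, any number of creation steps, and an interruption. The \emph{endpoints} of a context are the global states before its first step and after its last step. Its \emph{level} is the switch number of its active thread.

\begin{defi}[Bounded and stratified reachability]
A run is \emph{$k$-bounded} if all its levels are at most $k$. It is \emph{$k$-stratified} if, moreover, its levels never decrease. A state is $k$-bounded (resp.\ $k$-stratified) reachable if such a run ends in it. Given $\M$ and $F\subseteq Q$, the problem BSR$[k]$ (resp.\ SSR$[k]$) asks whether $F$ contains such a state.
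\end{defi}

\subsection{Runs as trees of contexts}\label{sec:tree}
An \emph{execution from $\gamma$} is a nonempty sequence of contexts of one thread taken in isolation. The stack is initially $\gamma$, and each later context begins with the stack left by the previous one. Each context may begin in any global state.

The nonempty runs are exactly the interleavings of finitely many executions, context by context, that satisfy two conditions.
\begin{itemize}
\item[(R1)] The first context begins in $q_0$, and every other context begins in the state in which the context just before it ends.
\item[(R2)] The first context belongs to an execution from $\gamma_0$. Every other execution, say from $\alpha$, is matched with a creation of $\alpha$ that precedes its first context. Distinct executions are matched with distinct creations.
\end{itemize}
Indeed, naming the threads of a run as they are created yields such an interleaving. Conversely, such an interleaving can be carried out in order. When the turn of a context comes, the global state is right by (R1), its thread is pending by (R2), and no other thread has touched its stack. Threads from unmatched creations stay pending.

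Every context but the first has a \emph{parent}: the previous context of its execution or, if there is none, the context containing the matched creation. In both cases its level is that of its parent plus one. So the contexts form a tree, and the level of a context is its depth.

\section{From pushdown threads to finite-state threads}

This section proves the main theorem.

\begin{thm}\label{thm:main}
Given a DCPS $\M$ and $k\in\Nat$, one can construct in time $2^{\mathrm{poly}(|\M|,k)}$ a DCFS $\Mfs$ with the same global states, such that a state is $k$-bounded (resp.\ $k$-stratified) reachable by $\M$ if and only if it is $k$-bounded (resp.\ $k$-stratified) reachable by $\Mfs$.
\end{thm}

\begin{cor}\label{cor:bsr}
BSR$[k]$ for DCPSs is in 2-EXPSPACE, even if $k$ is part of the input and written in unary.
\end{cor}

Fix $\M=(Q,\Gamma,\Delta,q_0,\gamma_0)$ and $k$. We first show that only the profiles of threads matter. We then obtain the threshold from a PDA for these profiles, and finally define $\Mfs$.

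\subsection{Profiles of threads}
Call a DCPS \emph{similar to $\M$} if it has the same $Q$, $q_0$, and $\gamma_0$, its stack alphabet includes $\Gamma$, and it creates only symbols of $\Gamma$. Let $\Sigma$ consist of the letters
\[
\lstart(\alpha),\qquad \lctx(j,p,q),\qquad \lnew(j,\alpha)
\qquad(\alpha\in\Gamma,\ j\in[0,k],\ p,q\in Q).
\]

\begin{defi}[Profile]
Let $\M'$ be similar to $\M$, and let $c_0\cdots c_m$ be an execution of $\M'$ from some $\gamma\in\Gamma$, with $m\le k$. Suppose that $c_j$ has endpoints $p_j,q_j$ and creates each $\alpha$ exactly $v_{j,\alpha}$ times. The \emph{profile} of the execution is
\[
\lstart(\gamma)+\sum_{j=0}^m\Big(\lctx(j,p_j,q_j)+\sum_{\alpha\in\Gamma}v_{j,\alpha}\,\lnew(j,\alpha)\Big)\ \in\ \Nat^\Sigma .
\]
The set of all these profiles is denoted by $H(\M')$.
\end{defi}

Note that $j$ is the position of a context in its execution, which may differ from its level.

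\begin{lem}[Replacement]\label{lem:replace}
Let $\M_1$ and $\M_2$ be similar to $\M$. Suppose that for every $x\in H(\M_1)$ there is $y\in H(\M_2)$ with $x\le y$. Then every state that is $k$-bounded (resp.\ $k$-stratified) reachable by $\M_1$ is so by $\M_2$.
\end{lem}

\begin{proof}
Take a nonempty $k$-bounded run of $\M_1$. Each of its executions $c_0\cdots c_m$ starts from a symbol of $\Gamma$ and has $m\le k$, so it has a profile. Choose an execution $d_0\cdots d_l$ of $\M_2$ whose profile is at least as large. By the $\lstart$ coordinates, it starts from the same symbol. By the $\lctx$ coordinates, $l\ge m$ and $d_j$ has the endpoints of $c_j$ for $j\le m$. By the $\lnew$ coordinates, $d_j$ creates every symbol at least as often as $c_j$ does.

Replace $c_j$ by $d_j$ for $j\le m$, in all executions at once. Condition (R1) and the final state are preserved. Each $d_j$ has enough creations to take over the matches of $c_j$, so (R2) holds with the same tree. We obtain a run of $\M_2$ with the same sequence of levels.
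\end{proof}

\subsection{From the DCPS $\M$ to the threshold $N$}\label{sec:pda}
We define a PDA $\Pda$ over $\Sigma$ that performs one execution of $\M$. Its state $[j]$ means that $j$ contexts are complete. Its state $[j,p,r]$ means that context $c_j$ began in $p$ and that the global state is now $r$. First $\Pda$ reads some letter $\lstart(\gamma)$, sets its stack to $\gamma$, and enters $[0]$. For $j\in[0,k]$ and $p\in Q$, it has the following moves when $\gamma$ is on top of the stack.
\begin{itemize}
\item For a rule $p\mapsto r\vtl\gamma$: go from $[j]$ to $[j,p,r]$, reading nothing.
\item For a rule $\langle r,\gamma\rangle\to\langle q,u\rangle\vtr\alpha$: go from $[j,p,r]$ to $[j,p,q]$ and replace $\gamma$ by $u$, reading $\lnew(j,\alpha)$, or nothing if $\alpha=\epsilon$.
\item For a rule $\langle r,\gamma\rangle\mapsto\langle q,u\rangle$: go from $[j,p,r]$ to $[j+1]$ and replace $\gamma$ by $u$, reading $\lctx(j,p,q)$.
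\end{itemize}
The final states are $[1],\dots,[k+1]$. The accepting computations are the executions of $\M$ with at most $k+1$ contexts, and the letters read add up to the profile. Hence $\Par(L(\Pda))=H(\M)$.

Convert $\Pda$ into a binary grammar, and let $n$ be its number of nonterminals. Both $|\Sigma|$ and the size of the grammar are polynomial in $|\M|$ and $k$. Put
\[
N=2^{n+1},\qquad T=\cp(H(\M)).
\]

\subsection{From the DCPS $\M$ to the DCFS $\Mfs$}
The DCFS $\Mfs$ has the global states $Q$ and the stack alphabet $[0,k+1]\times[0,N]^\Sigma$. We identify each $\gamma\in\Gamma$ with the symbol $(0,\lstart(\gamma))$, and we keep $q_0$ and $\gamma_0$. For all $p,q\in Q$, $\alpha\in\Gamma$, $j\in[0,k]$, and $x\in[0,N]^\Sigma$, the rules are as follows.
\begin{itemize}
\item \emph{Resume:} $p\mapsto p\vtl(j,x)$.
\item \emph{Create:} $\langle p,(j,x)\rangle\to\langle p,(j,y)\rangle\vtr\alpha$, where $y=\cp(x+\lnew(j,\alpha))$.
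\item \emph{Interrupt:} $\langle p,(j,x)\rangle\mapsto\langle q,(j+1,y)\rangle$, where $y=\cp(x+\lctx(j,p,q))$, provided that $y\in T$.
\end{itemize}
Thus $\Mfs$ is similar to $\M$. The next lemma compares their profiles.

\begin{lem}\label{lem:profiles}
$H(\M)\subseteq H(\Mfs)$ and $\cp(H(\Mfs))\subseteq T$.
\end{lem}

\begin{proof}
Consider an execution $c_0c_1\cdots$ of $\Mfs$ from $\gamma\in\Gamma$. The global state changes only at interruptions, so the state $p$ in an Interrupt rule is the state in which the context began. By \eqref{eq:cap}, the vector $y$ written at the end of $c_j$ is therefore the capped profile of $c_0\cdots c_j$. The test $y\in T$ gives the second inclusion.

Apart from this test, the rules let each of the first $k+1$ contexts begin in any state, create any symbols of $\Gamma$, and end in any state. So $\Mfs$ can copy the endpoints and creations of any execution of $\M$ with at most $k+1$ contexts. All tests succeed, because each nonempty prefix of that execution is again an execution of $\M$. This gives the first inclusion.
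\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:profiles}, every profile of $\M$ is a profile of $\Mfs$. By Lemmas \ref{lem:profiles} and \ref{lem:threshold}(a), every profile of $\Mfs$ lies below a profile of $\M$. Hence Lemma \ref{lem:replace} applies in both directions. Since $(N+1)^{|\Sigma|}=2^{\mathrm{poly}(|\M|,k)}$, Lemma \ref{lem:threshold}(b) lets us compute $T$, and then list the rules, in the stated time.
\end{proof}

For illustration, suppose that a thread of $\M$ creates any number of copies of $\alpha$ in its first context, and uses its stack to create equally many copies of $\beta$ in its second. A thread of $\Mfs$ may then create $N$ copies of $\alpha$ and $2N$ copies of $\beta$. The real thread that replaces it creates $2N$ of each, and $N$ copies of $\alpha$ never run.

\subsection{From DCFSs to vector addition systems with states}
A \emph{vector addition system with states} (VASS) has finitely many control states and counters. A transition changes the control state and adds a vector with entries in $\{-1,0,1\}$ to the counters, which must stay nonnegative. Deciding whether a given control state is reachable from a given configuration is in EXPSPACE \cite{Rac78} and is EXPSPACE-hard \cite{Lip76}.

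\begin{proof}[Proof of Corollary \ref{cor:bsr}]
In a $k$-bounded run of a DCFS, every local configuration $(w,i)$ has $|w|\le1$ and $i\le k+1$. Use one counter for each such pair, holding the number of pending threads of that kind. Keep the global state and the active thread, if any, in the control state. Each step of the DCFS then changes at most one counter, by one. Omit the resumptions of threads with $i=k+1$. The resulting VASS performs exactly the $k$-bounded computations, and its size is polynomial in $k$ and the size of the DCFS. Its targets are the control states with a global state in $F$ and no active thread. So BSR$[k]$ for DCFSs is in EXPSPACE, and we apply this to $\Mfs$.
\end{proof}

\begin{rem}
Without switch numbers, the same VASS decides unrestricted state reachability for DCFSs. For completeness, we recall from \cite{ABQ11} why this problem and BSR$[k]$ with $k\ge2$ are EXPSPACE-hard for DCFSs. We may assume that a VASS starts with zero counters and changes at most one counter at a time. Represent counter $i$ by the pending threads with a symbol $\beta_i$. The initial thread creates any number of helpers and stops in the initial state of the VASS. A transition from $s$ to $s'$ becomes one context from $s$ to $s'$ that empties its stack. This context is run by a thread $\beta_i$ if counter $i$ is decremented. Otherwise it is run by a helper, which creates $\beta_i$ if counter $i$ is incremented. All levels are at most $2$.
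\end{rem}

\section{The SSR$[k]$ problem for DCPSs}

It remains to bound the complexity of the stratified problem. We work directly with $\M$. Put $B=(k+1)|Q|^{k+1}$.

\begin{thm}\label{thm:ssr}
SSR$[k]$ for DCPSs is decidable in nondeterministic time polynomial in $|\M|$ and $B$. Hence it is in NP for every fixed $k$, and in NEXPTIME if $k$ is part of the input and written in unary. For every $k\ge1$ it is NP-hard, already for DCFSs.
\end{thm}

\subsection{Short stratified runs}

\begin{lem}\label{lem:short}
Every $k$-stratified reachable state is reached by a $k$-stratified run with at most $B$ contexts.
\end{lem}

\begin{proof}
Take a $k$-stratified run to the state with as few contexts as possible. We may assume that it has at least two, so the root of its tree is not a leaf. A leaf is the last context of its execution and contains no matched creation. Hence a block of consecutive leaves that begins and ends in the same global state can be deleted. This preserves (R1), (R2), the final state, and the levels of the other contexts. Any $|Q|$ consecutive leaves contain such a block, so at most $|Q|-1$ leaves are consecutive.

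Let $n_i$ be the number of contexts of level $i$. These contexts are consecutive, and at most $n_{i+1}$ of them have a child. Therefore
\[
n_i\le n_{i+1}+(n_{i+1}+1)(|Q|-1),
\qquad\text{that is,}\qquad
n_i+1\le|Q|\,(n_{i+1}+1).
\]
Since $n_{k+1}=0$, we get $n_i<|Q|^{k+1}$ for all $i\in[0,k]$.
\end{proof}

\subsection{Guessing and checking a short run}

\begin{proof}[Proof of Theorem \ref{thm:ssr}]
If $q_0\in F$, accept. Otherwise guess the \emph{outline} of a run, which consists of:
\begin{itemize}
\item a sequence of at most $B$ slots, each with a pair of endpoints;
\item a partition of the slots into threads, each with an initial symbol, which is $\gamma_0$ for the thread of the first slot;
\item for every other thread, a slot before its own first slot, in which it is to be created.
\end{itemize}
The slots form a tree as in Section \ref{sec:tree}. Check that (R1) holds, that the last state is in $F$, and that the depths are at most $k$ and never decrease. For each thread, form a vector $x\in\Nat^\Sigma$ as in the definition of a profile, counting only the creations that the outline demands. Accept if each such $x$ lies below some $y\in H(\M)$.

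The run given by Lemma \ref{lem:short} has an outline that passes these checks. Conversely, suppose that an outline passes them. Fill the slots of each thread with the first contexts of an execution of profile $y$. As in Lemma \ref{lem:replace}, these contexts have the required endpoints and enough creations, so we obtain a $k$-stratified run that ends in $F$.

To check a vector $x$, guess a word $a_1\cdots a_r$ with Parikh image $x$, and test whether the PDA $\Pda$ of Section \ref{sec:pda} accepts a word of $\Sigma^*a_1\Sigma^*\cdots a_r\Sigma^*$. Some guess succeeds exactly when $x$ lies below a vector of $\Par(L(\Pda))=H(\M)$. Since $r\le2B+1$, all of this takes time polynomial in $|\M|$ and $B$.

For hardness, take a formula in conjunctive normal form with $m$ clauses. In its only context, the initial thread goes through the variables, chooses a literal $\ell$ for each, and creates $m$ threads with symbol $\ell$. It ends in a state $s_0$. For every literal $\ell$ of the $j$-th clause, add the rules $s_{j-1}\mapsto s_j\vtl\ell$ and $\langle s_j,\ell\rangle\mapsto\langle s_j,\epsilon\rangle$. All contexts after the first have level $1$, and $s_m$ is reachable if and only if the formula is satisfiable.
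\end{proof}

For $k=0$ a run has at most one context, and the problem is decidable in polynomial time.

\section{Conclusion}

Under a bound on its switches, a recursive thread can be replaced by one that remembers only its own profile, counted up to an exponential threshold. One pumping step and one replacement step prove this, and they give the reduction of \cite{ABQ11} for both notions of reachability. The tree of contexts also shows that stratified reachability is NP-complete for every fixed $k\ge1$, with or without recursion.

In the variant where a new thread receives switch number $0$, the level of a context is its position in its execution. The replacement in Lemma \ref{lem:replace} preserves these positions, so Theorem \ref{thm:main} and Corollary \ref{cor:bsr} hold for that variant with the same proofs. Lemma \ref{lem:short} depends on the inheritance of switch numbers, and we do not claim it for the variant.

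\end{document}
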